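# A short proof of the classification of continuous Tambara–Yamagami categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marín-Salvador proved that Tambara–Yamagami categories over a locally compact abelian group, in both their continuous and W\* forms, are classified by a symmetric nondegenerate bicharacter and a sign. We give a short proof of the full theorem by identities between unitary operators. A product of three shears identifies $\tau\otimes\tau$ with $L^2(G)$, and automatic continuity follows from one commutator formula. The argument also determines all tensor equivalences between these categories.

## 1. Introduction

Tambara and Yamagami [TY] classified the fusion categories with simple objects $G\sqcup\{\tau\}$ and $\tau\otimes\tau\cong\bigoplus_{x\in G}x$. Marín-Salvador [M1, Theorem 4.18] extended the classification to second countable locally compact abelian groups and showed that the associators are automatically continuous. The theorem is applied to the Heisenberg conformal net in [M2].

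The only previous proof I know is that of [M1], which carries out the calculation of [TY] with functions defined almost everywhere. The table compares it with the proof given here.

| Task | In [M1] | Here |
|---|---|---|
| Identify $\tau\otimes\tau$ and $\alpha_{X,\tau,\tau}$ | Multiplicity theory, quasi-invariant measures, a measurable cocycle equation | Three shears (§4) |
| Continuity of the bicharacter | Lusin–Souslin, Ramsay's theorem on almost-everywhere homomorphisms, continuity of measurable homomorphisms | Formula (8) |
| Nondegeneracy | Comparison of spectral measures, Steinhaus–Weil, the open mapping theorem | Formula (9) and duality |
| Uniqueness of the invariants | Point realization of automorphisms of $L^\infty(G)$, then automatic continuity again | Formula (10) |

The new contribution is this proof. It uses none of the tools in the middle column and no result of [M1] or [TY], and it treats the W\* and continuous cases together. It also gives part (d) of the theorem below, which is not stated in [M1]. For finite $G$, see [E, Lemma 2.16].

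Several ideas are borrowed. The list of sixteen pentagons and the normalizations in Steps 1 and 4 go back to [TY]. Step 2 adapts a commutation argument of [M1], and Step 5 uses Schur's lemma as [M1] does. The absorbers of §4 are a case of the regular objects of Pinzari–Roberts [PR] and Meyer–Roy [MR]. The lemma proved there is a form of the Stone–von Neumann–Mackey theorem [Ma], and its three-shear identity is familiar from the theory of multiplicative unitaries [BS].

## 2. Setting and statement

As in [M1], $G$ is a second countable locally compact abelian group and Hilbert spaces are separable. Let $\Gamma=\widehat G$.

### Representations

Since $C_0(G)=C^*(\Gamma)$, the category $\mathcal R=\operatorname{Rep}C_0(G)$ consists of the continuous unitary representations $\gamma\mapsto X_\gamma$ of $\Gamma$. By the spectral theorem, every object is isomorphic to some $L^2(\Omega)$ on which $X_\gamma$ multiplies by $\gamma\circ p$, for a map $p:\Omega\to G$. The convolution product of [M1] is the usual tensor product of representations of $\Gamma$, which we write $XY$.

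Let $|X|$ be the Hilbert space of $X$ with trivial action. Let $\delta_x$ be $\mathbb C$ with $\gamma$ acting by $\gamma(x)$. On $L=L^2(G)$ put
$$(L_\gamma f)(y)=\gamma(y)f(y),\qquad (T_xf)(y)=f(x+y),\qquad\text{so that}\quad T_xL_\gamma=\gamma(x)L_\gamma T_x .$$

Besides Pontryagin duality and the $L^2$ Fourier transform [F], we use two elementary facts.

**(H1)** *Only scalars commute with all $L_\gamma$ and all $T_x$.* Indeed, such an operator is multiplication by a translation-invariant element of $L^\infty(G)$. Consequently an operator on $K\otimes L$ commuting with them has the form $t\otimes1$.

**(H2)** *The maps $x\mapsto T_x$ and $\gamma\mapsto L_\gamma$ are homeomorphisms onto their images in the strong topology.* Both are continuous homomorphisms. If the unit vector $f$ is supported in a neighbourhood $O$ of $0$, then $\langle T_xf,f\rangle\ne0$ forces $x\in O-O$. This proves the first case. The Fourier transform turns the second case into the first for $\Gamma$.

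### The two kinds of categories

Let $\mathcal C=\mathcal R\oplus\mathrm{Hilb}\cdot\tau$. For $M\in\mathcal R$, define a product $\odot_M$ on $\mathcal C$ by
$$X\odot Y=XY,\quad X\odot H\tau=(|X|\otimes H)\tau,\quad H\tau\odot X=(H\otimes|X|)\tau,\quad H\tau\odot K\tau=H\otimes K\otimes M .$$
Here $X,Y\in\mathcal R$, and $H,K$ are Hilbert spaces.

A **W\*-TY category** is a W\*-tensor structure $\odot$ on $\mathcal C$ that admits natural unitaries
$$X\odot Y\cong XY,\qquad X\odot\tau\cong|X|\tau\cong\tau\odot X,$$
and in which $M=\tau\odot\tau$ is nonzero and $\operatorname{Hom}(M,\tau)=0$. No compatibility between these unitaries and the associator is assumed. A W\*-tensor product is normal in each variable, so it preserves direct sums. Hence $\odot\cong\odot_M$, and we may assume $\odot=\odot_M$. Associators, unitors and the structure maps of tensor functors are always unitary.

A **continuous TY category** is a unitary algebra object in the bicategory of C\*-algebras and correspondences, with underlying algebra $\mathcal A=C_0(G)\oplus\mathbb C$, unit $\delta_0$ with the canonical unitors, and multiplication
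$$\mathcal E=C_0(G^2)\oplus C_0(G)\oplus C_0(G)\oplus L^2(G).$$
On this $\mathcal A$–$\mathcal A\otimes\mathcal A$ correspondence, $C_0(G)$ acts on the first summand through addition and on the last by multiplication, and $\mathbb C$ acts on the middle two. The forgetful functor $\mathfrak F$ tensors correspondences with representations. It turns $\mathcal E$ into $\odot_L$, and continuous tensor equivalences into W\*-tensor equivalences.

Continuity has a concrete description. Each summand of $\mathcal E$ or of its iterates is a Hilbert module $C_0(G^k,K)$ over $C_0(G^k)$. Unitary module maps act fibrewise, so they are exactly the strongly continuous functions $f:G^k\to U(K)$. The functor $\mathfrak F$ sends $f$ to a natural family of unitaries
$$f[X_1,\dots,X_k]\quad\text{on}\quad X_1\otimes\dots\otimes X_k\otimes K,$$
which for $X_i=L^2(\Omega_i)$ acts pointwise by $f(p_1(t_1),\dots,p_k(t_k))$. We call such families **continuous**. They multiply pointwise, and $f$ is recovered by taking $X_i=\delta_{x_i}$. Intertwining relations and coherence identities can therefore be checked after applying $\mathfrak F$. Thus a continuous TY category is precisely a W\*-TY category with product $\odot_L$, identity unitors, and an associator whose components are continuous.

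We can ignore units when constructing equivalences. An equivalence that respects associators respects units through a unique unitary [EGNO, Proposition 2.4.3]. That unitary is a morphism of representations, hence also an intertwiner of $\mathcal A$–$\mathbb C$ correspondences.

### The theorem

By naturality, an associator $\alpha$ for $\odot_M$ acts trivially on the multiplicity space $H$ of $H\tau$. It is therefore determined by eight natural unitaries:

| Components | Acting on |
|---|---|
| $a(X,Y,Z)=\alpha_{X,Y,Z}$ | $X\otimes Y\otimes Z$ |
| $l(X,Y)=\alpha_{X,Y,\tau},\quad c(X,Y)=\alpha_{X,\tau,Y},\quad r(X,Y)=\alpha_{\tau,X,Y}$ | $X\otimes Y$ |
| $A(X)=\alpha_{X,\tau,\tau},\quad B(X)=\alpha_{\tau,X,\tau},\quad C(X)=\alpha_{\tau,\tau,X}$ | $X\otimes M$ |
| $F=\alpha_{\tau,\tau,\tau}$ | $M$ |

For $C(X)$ we have reordered the source $M\otimes X$ as $X\otimes M$. Throughout, an operator acts on the tensor factors it belongs to and as the identity on the others.

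Let $\chi:G\times G\to U(1)$ be a continuous symmetric bicharacter. It is *nondegenerate* if $j:x\mapsto\chi(x,\cdot)$ is a topological isomorphism $G\to\Gamma$. In that case define
$$(F_\chi f)(x)=\kappa\int_G\overline{\chi(x,y)}f(y)\,dy,$$
with $\kappa>0$ chosen to make $F_\chi$ unitary. Let $S(X)=T[X]$ be the *shear*, the continuous family associated with $x\mapsto T_x$. For $\xi=\pm1$, the model $\mathcal{TY}(\chi,\xi)$ of [M1] has $M=L$ and
$$a=l=r=1,\quad c=\chi[X,Y],\quad A=S,\quad B(X)=\chi[X,L],\quad C=S^*,\quad F=\xi F_\chi. \tag{1}$$

**Theorem.**

(a) *Each $\mathcal{TY}(\chi,\xi)$ is a continuous TY category.*

(b) *Every W\*-TY category is W\*-tensor equivalent to some $\mathcal{TY}(\chi,\xi)$. Every continuous TY category is continuously tensor equivalent to some $\mathcal{TY}(\chi,\xi)$.*

(c) *If $\phi\in\operatorname{Aut}(G)$ and $\chi'(\phi x,\phi y)=\chi(x,y)$, then $\phi$ induces a continuous tensor equivalence $\phi_*:\mathcal{TY}(\chi,\xi)\to\mathcal{TY}(\chi',\xi)$. Conversely, if $\mathcal{TY}(\chi,\xi)$ and $\mathcal{TY}(\chi',\xi')$ are W\*-tensor equivalent, then $\xi=\xi'$ and such a $\phi$ exists.*

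(d) *Every W\*-tensor equivalence between two models is unitarily monoidally isomorphic to $\phi_*$ for a unique $\phi$.*

Parts (a)–(c) are the main theorem of [M1]. They give its commuting triangle of bijections between pairs $(\chi,\xi)$ modulo $\operatorname{Aut}(G)$, continuous TY categories up to continuous equivalence, and W\*-TY categories up to W\*-equivalence.

## 3. The equations, and existence

Because $\Gamma$ is abelian, each $X_\gamma$ is an endomorphism of $X$. So every natural family $u(X)$ on $X\otimes K$ commutes with $X_\gamma$. This has the following consequence.

**(N)** *Natural families $u(X)$ on $X\otimes K$ and $v(X)$ on $X\otimes K'$ commute on $X\otimes K\otimes K'$.* Indeed, the matrix coefficients of $v(X)$ in $K'$ commute with all $X_\gamma$. They are therefore endomorphisms of $X$, and so commute with $u(X)$.

That the components of $\alpha$ are morphisms of $\mathcal C$ amounts to
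$$A(X)M_\gamma=X_\gamma M_\gamma A(X),\qquad B(X)M_\gamma=M_\gamma B(X),\qquad C(X)X_\gamma M_\gamma=M_\gamma C(X). \tag{2}$$

The pentagon axiom is
$$\alpha_{P,Q,U\odot V}\,\alpha_{P\odot Q,U,V}=(1\odot\alpha_{Q,U,V})\,\alpha_{P,Q\odot U,V}\,(\alpha_{P,Q,U}\odot1).$$
Substituting $\tau$ or an object of $\mathcal R$ for each argument gives the following list.

| | Arguments | Equation |
|---|---|---|
| P1 | $WXYZ$ | $a(W,X,YZ)\,a(WX,Y,Z)=a(X,Y,Z)\,a(W,XY,Z)\,a(W,X,Y)$ |
| P2 | $XYZ\tau$ | $l(X,Y)\,l(XY,Z)=l(Y,Z)\,l(X,YZ)\,a(X,Y,Z)$ |
| P3 | $XY\tau Z$ | $l(X,Y)\,c(XY,Z)=c(Y,Z)\,c(X,Z)\,l(X,Y)$ |
| P4 | $X\tau YZ$ | $c(X,YZ)\,r(Y,Z)=r(Y,Z)\,c(X,Z)\,c(X,Y)$ |
| P5 | $\tau XYZ$ | $r(X,YZ)\,r(Y,Z)=a(X,Y,Z)\,r(XY,Z)\,r(X,Y)$ |
| P6 | $XY\tau\tau$ | $a(X,Y,M)\,A(XY)=A(Y)\,A(X)\,l(X,Y)$ |
| P7 | $X\tau Y\tau$ | $A(X)\,B(Y)=B(Y)\,A(X)\,c(X,Y)$ |
| P8 | $X\tau\tau Y$ | $A(X)\,C(Y)=C(Y)\,a(X,M,Y)\,A(X)$ |
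| P9 | $\tau XY\tau$ | $B(X)\,B(Y)=l(X,Y)\,B(XY)\,r(X,Y)$ |
| P10 | $\tau X\tau Y$ | $B(X)\,C(Y)=c(X,Y)\,C(Y)\,B(X)$ |
| P11 | $\tau\tau XY$ | $C(XY)\,a(M,X,Y)=r(X,Y)\,C(Y)\,C(X)$ |
| P12 | $X\tau\tau\tau$ | $c(X,M)\,F=F\,l(X,M)\,A(X)$ |
| P13 | $\tau X\tau\tau$ | $r(X,M)\,F=A(X)\,F\,B(X)$ |
| P14 | $\tau\tau X\tau$ | $F\,l(M,X)=B(X)\,F\,C(X)$ |
| P15 | $\tau\tau\tau X$ | $F\,c(M,X)=C(X)\,r(M,X)\,F$ |
| P16 | $\tau\tau\tau\tau$ | $C(M)\,\Sigma\,A(M)=(F\otimes1)\,B(M)\,(F\otimes1)$ |

In P16, the first factor of $M\otimes M$ is the argument of $A$, $B$ and $C$. The flip $\Sigma$ is the reordering in the definition of $C$.

**Proof of (a).** The components (1) are continuous, so it suffices to check the axioms when the variable objects are of the form $\delta_x$. Put $E_x=L_{j(x)}$. Then $A(\delta_x)=T_x$, $B(\delta_x)=E_x$ and $C(\delta_x)=T_{-x}$.

Condition (2) is the relation $T_xL_\gamma=\gamma(x)L_\gamma T_x$. The triangle axiom and P1–P11 hold because $\chi$ is a symmetric bicharacter, $T$ and $E$ are representations of $G$, and $T_xE_y=\chi(x,y)E_yT_x$. Equations P12–P15 are the Fourier identities
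$$F_\chi T_x=E_xF_\chi,\qquad F_\chi E_x=T_{-x}F_\chi. \tag{3}$$

The left side of P16 sends $f(x,y)$ to $f(y-x,y)$. For fixed $y$, the right side acts in the variable $x$ by
$$\xi^2F_\chi E_yF_\chi=\xi^2T_{-y}F_\chi^2.$$
By Fourier inversion, $F_\chi^2$ is reflection, so the right side gives $\xi^2f(y-x,y)$. Thus, for $\xi\in U(1)$, P16 holds exactly when $\xi^2=1$. ∎

### Gauges

A **gauge** is a natural unitary $J:\odot_M\to\odot_{M'}$ with $J_{X,\tau}=1$. It is given by arbitrary natural unitaries $\theta(X,Y)=J_{X,Y}$ on $X\otimes Y$ and $\rho(X)=J_{\tau,X}$ on $X$, together with a unitary morphism $\omega=J_{\tau,\tau}:M\to M'$.

The identity functor with structure map $J$ is a tensor equivalence from $\alpha$ to
$$\alpha'_{P,Q,U}=(1\odot J_{Q,U})\,J_{P,Q\odot U}\,\alpha_{P,Q,U}\,J_{P\odot Q,U}^*\,(J_{P,Q}\odot1)^*.$$
Substituting, and using (N) for $c$, we find
$$\begin{gathered}l'=l\theta^*,\qquad c'=c,\qquad A'(X)=\omega\,\theta(X,M)A(X)\,\omega^*,\\ B'(X)=\omega B(X)\omega^*\rho(X)^*,\qquad F'=\omega\,\rho(M)F\,\omega^*.\end{gathered} \tag{4}$$
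Between continuous TY categories, a gauge with continuous $\theta$ and $\rho$ is a unitary intertwiner of $\mathcal E$, and so gives a continuous tensor equivalence.

## 4. Absorbers

Call a natural family of unitaries $u(X)$ on $X\otimes K$ **multiplicative** if $u(XY)=u(Y)u(X)$ on $X\otimes Y\otimes K$. The two factors then commute, by naturality for the flip $XY\to YX$.

An **absorber** is a nonzero $M\in\mathcal R$ with a multiplicative family $A(X)$ on $X\otimes M$ such that each $A(X)$ is a morphism $|X|\otimes M\to XM$. The last condition is the first equation of (2). An absorber is **irreducible** if the only operators on $M$ commuting with all $M_\gamma$ and all $A(X)$ are scalars. By (H1), $(L,S)$ is an irreducible absorber.

Let $u$ be multiplicative and let $(M,A)$ be an absorber. Naturality gives $u(|X|\otimes M)=1\otimes u(M)$. Naturality for the morphism $A(X)$ then gives the **absorption identity**
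$$u(X)\,u(M)\,A(X)=A(X)\,u(M)\qquad\text{on }X\otimes M\otimes K. \tag{5}$$

**Lemma.** *If $(M,A)$ is an irreducible absorber, there is a unitary morphism $\omega:M\to L$ with $\omega A(X)\omega^*=S(X)$ for all $X$.*

*Proof.* Regard both $V=S(M)$ and $W=A(L)$ as unitaries on $M\otimes L$. Fix $X$ and $\gamma$. On $X\otimes M\otimes L$, abbreviate $m=M_\gamma$, $n=L_\gamma$, $A=A(X)$ and $S=S(X)$. Then $m$ commutes with $n$, and $A$ commutes with $S$ by (N). Conjugation acts as follows.

| $t$ | $m$ | $n$ | $A$ | $S$ |
|---|---|---|---|---|
| $V^*tV$ | $m$ | $m^{-1}n$ | $SA$ | $S$ |
| $WtW^*$ | $mn$ | $n$ | $A$ | $A^{-1}S$ |

The columns $m$ and $n$ follow from naturality and the morphism condition for the two absorbers. The entries $SA$ and $A^{-1}S$ come from (5), applied first to $u=S$ with absorber $M$, and then to $u=A$ with absorber $L$. The remaining two entries hold because the factors of a multiplicative family commute.

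Conjugating by $R=V^*WV^*$ one factor at a time therefore gives
$$m\mapsto m\mapsto mn\mapsto n,\qquad A\mapsto SA\mapsto S\mapsto S .$$
Thus $RM_\gamma=L_\gamma R$ and $RA(X)=S(X)R$ for all $\gamma$ and $X$.

Since $R\neq0$, we can choose $\zeta\in M$ and $f\in L$ so that
$$\omega:M\to L,\qquad \omega v=(\langle\zeta|\otimes1)\,R\,(v\otimes f)$$
is nonzero. It satisfies $\omega M_\gamma=L_\gamma\omega$ and $\omega A(X)=S(X)\omega$. Both absorbers are irreducible, so $\omega^*\omega$ and $\omega\omega^*$ are scalars. Rescaling makes $\omega$ unitary. ∎

## 5. Proof of (b)

Let $\alpha$ be an associator for $\odot_M$, where $M\ne0$. We apply three gauges in turn, keeping the same names for the components after each one. Gauge components that are not mentioned are $1$.

**Step 1. $(M,A)$ is an absorber.** Apply the gauge $\theta=l$. Then $l=1$ by (4), and $a=1$ by P2. By P6 and (2), $(M,A)$ is an absorber.

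By P3 and P4, $c$ is multiplicative in each variable. In P4, the factor $r(Y,Z)$ cancels because it is an endomorphism of $YZ$ and so commutes with $c(X,YZ)$.

**Step 2. It is irreducible.** Let $t\in\operatorname{End}(M)$ commute with all $A(X)$. By naturality, $t\otimes1$ commutes with $C(M)$. So the left side of P16 conjugates $1\otimes t$ to $t\otimes1$. The right side does the same, which means that
$$B(M)\,(1\otimes t)\,B(M)^*=F^*tF\otimes1. \tag{6}$$
The left side of (6) commutes with $M_\gamma\otimes1$, so $F^*tF\in\operatorname{End}(M)$. By naturality, $F^*tF\otimes1$ then commutes with $B(M)$. Hence (6) becomes $1\otimes t=F^*tF\otimes1$, and $t$ is a scalar.

Apply the gauge $\omega$ supplied by the Lemma. Now $M=L$ and $A=S$.

**Step 3. Automatic continuity.** Equation P12 now reads
$$c(X,L)=F\,S(X)\,F^*. \tag{7}$$
The absorption identity (5), for $u=c(X,\cdot)$ and the absorber $(L,S)$, gives
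$$c(X,Y)\otimes1_L=S(Y)\,c(X,L)\,S(Y)^*\,c(X,L)^*.$$
Substituting (7), we obtain
$$c(X,Y)\otimes 1_L=f[X,Y],\qquad f(x,y)=T_y\,(FT_xF^*)\,T_y^*\,(FT_xF^*)^*. \tag{8}$$
The function $f$ is strongly continuous on $G^2$. Taking $X=\delta_x$ and $Y=\delta_y$ shows that $f(x,y)$ is a scalar, which we call $\chi(x,y)$. Thus $\chi$ is jointly continuous and $c(X,Y)=\chi[X,Y]$ for all $X$ and $Y$. By Step 1, $\chi$ is a bicharacter.

With $j(x)=\chi(x,\cdot)$, equation (7) at $X=\delta_x$ becomes
$$FT_xF^*=L_{j(x)}. \tag{9}$$

**Step 4. The components $B$ and $r$, and symmetry.** Equation P7 at $X=\delta_x$ says that
$$T_x\,B(Y)\,T_x^*=B(Y)\,\chi[\delta_x,Y].$$
The unitary $\chi[L,Y]$ satisfies the same relation in place of $B(Y)$, and both commute with every $L_\gamma$. By (H1),
$$B(Y)\,\chi[L,Y]^*=\rho(Y)\otimes1_L$$
for a natural unitary $\rho(Y)$.

Apply the gauge $\rho$. By (4) and (N), we now have $B(Y)=\chi[L,Y]$. The components $l$, $c$ and $A$ are unchanged, so $a=1$, (7) and (9) still hold. Since $B$ is now multiplicative, P9 gives $r=1$.

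We have $B(\delta_x)=L_{\chi(\cdot,x)}$, so the last equation of (2) gives
$$B(\delta_x)\,C(\delta_y)=\chi(y,x)\,C(\delta_y)\,B(\delta_x).$$
Comparing with P10 shows that $\chi(y,x)=\chi(x,y)$.

**Step 5. Nondegeneracy and the sign.** By (9) and (H2), $j$ is a homeomorphism of $G$ onto a subgroup of $\Gamma$. This subgroup is locally compact, hence closed. By symmetry its annihilator is $\ker j=0$. So $j(G)=\Gamma$, and $\chi$ is nondegenerate.

By (9) and P13, $F$ satisfies both identities (3). Hence $F_\chi^*F$ commutes with all $T_x$ and all $L_\gamma$, and (H1) gives $F=\xi F_\chi$ with $\xi\in U(1)$. By P14, symmetry and (7),
$$C(X)=F^*B(X)^*F=F^*c(X,L)^*F=S(X)^*.$$
All components now have the form (1). As computed in §3, P16 forces $\xi=\pm1$. This proves the W\* case.

**The continuous case.** Suppose that the original $\alpha$ is a continuous associator for $\odot_L$. The family $\theta=l$ is one of its components, so it is continuous. The map $\omega$ is a unitary endomorphism of $L$, on which there is no continuity condition. Finally, in terms of the original $B$,
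$$\rho(Y)\otimes1_L=\omega B(Y)\omega^*\,\chi[L,Y]^*.$$
The right side is a product of continuous families in $Y$. Taking a matrix coefficient in $L$ shows that $\rho$ is continuous. So the gauge $(\theta,\rho,\omega)$ is a continuous tensor equivalence onto $\mathcal{TY}(\chi,\xi)$. ∎

## 6. Proof of (c) and (d)

We write the structure map of a tensor functor $\Phi$ as $J_{P,Q}:\Phi(P\odot Q)\to\Phi P\odot\Phi Q$. Let $j'$ and $E'$ be associated with $\chi'$.

Suppose that $\phi\in\operatorname{Aut}(G)$ satisfies $\chi'(\phi x,\phi y)=\chi(x,y)$. Let $\phi_*$ be the identity on $\mathrm{Hilb}\cdot\tau$, and put $(\phi_*X)_\gamma=X_{\gamma\circ\phi}$. Take $J$ to be the identity, except for the unitary
$$J_{\tau,\tau}:\phi_*L\to L,\qquad f\mapsto\mathrm{const}\cdot f\circ\phi^{-1},$$
where the constant is positive. This unitary conjugates $T_x$, $E_x$ and $F_\chi$ to $T_{\phi x}$, $E'_{\phi x}$ and $F_{\chi'}$. So $\phi_*$ respects the associators (1). It comes from an automorphism of $\mathcal A$ and its structure map is continuous. Hence it is a continuous tensor equivalence, with inverse $(\phi^{-1})_*$.

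Conversely, let $(\Phi,J):\mathcal{TY}(\chi,\xi)\to\mathcal{TY}(\chi',\xi')$ be a W\*-tensor equivalence. The simple objects are $\tau$ and the $\delta_x$. If $G\ne0$, then $\tau$ is the only one whose square is not simple. If $G=0$, it is the only one other than the unit. So $\Phi\tau\cong\tau$, and we may assume that $\Phi$ is the identity on $\mathrm{Hilb}\cdot\tau$. Then $\Phi$ preserves $\mathcal R$, and $\Phi\delta_x\cong\delta_{\phi x}$ for a unique automorphism $\phi$ of the abstract group $G$.

The map $\lambda(X)=J_{X,\tau}$ is a natural unitary $|X|\to|\Phi X|$. Consider the compatibility of $J$ with the associators at $(X,\tau,\delta_y)$. The scalar $J_{\tau,\delta_y}$ occurs on both sides and cancels, leaving
$$(\Phi X)_{j'(\phi y)}\;\lambda(X)=\lambda(X)\;X_{j(y)}. \tag{10}$$
We use this identity three times.

- For $X=\delta_x$, it says that $\chi'(\phi x,\phi y)=\chi(x,y)$.
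- For $X=L$, we have $\Phi L\cong\Phi\tau\odot\Phi\tau=L$. So $y\mapsto L_{j'(\phi y)}$ and $y\mapsto L_{j(y)}$ are unitarily conjugate. By (H2), $\phi$ is a homeomorphism.
- For general $X$, it now says that $\lambda(X)$ is a morphism $\phi_*X\to\Phi X$, because $j'(\phi y)\circ\phi=j(y)$ and $j'\phi$ is onto.

Transport $J$ along the natural unitary that equals $\lambda$ on $\mathcal R$ and the identity on $\mathrm{Hilb}\cdot\tau$. This replaces the underlying functor by $\phi_*$ and makes $J_{X,\tau}=1$. Composing with $(\phi^{-1})_*$, we obtain a gauge $(\theta,\rho,\omega)$ from $\mathcal{TY}(\chi,\xi)$ to $\mathcal{TY}(\chi,\xi')$.

Now apply (4). The formula for $l$ gives $\theta=1$. The formula for $A$ says that $\omega\in\operatorname{End}(L)$ commutes with all $T_x$, so $\omega$ is a scalar by (H1). The formula for $B$ then gives $\rho=1$, and the formula for $F$ gives $\xi=\xi'$. This proves (c).

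Finally, transport the gauge along the natural automorphism that is $1$ on $\mathcal R$ and a square root of $\omega$ on $\mathrm{Hilb}\cdot\tau$. This removes the scalar $\omega$ and changes nothing else. Hence $\Phi\cong\phi_*$ as tensor functors. The automorphism $\phi$ is unique because $\Phi\delta_x\cong\delta_{\phi x}$. This proves (d). ∎
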